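\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}

\begin{document}
\title[Visiting probability of critical branching random walk in $\Z^4$]{A short proof of the upper bound for the visiting probability of critical branching random walk in $\Z^4$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Zhu proved that a critical branching random walk in $\Z^4$ visits a distant point $a$ with probability at most $C/(|a|^2\log|a|)$. We give a short proof under the same assumptions. It uses only a decomposition at the first generation, Taylor's formula and a maximum principle.
\end{abstract}

\maketitle

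\section{Introduction}

Let $\mu$ and $\theta$ be probability measures on $\N=\{0,1,2,\dots\}$ and on $\Z^d$. The branching random walk with offspring distribution $\mu$ and jump distribution $\theta$ begins with one particle at the origin. In each generation, every particle is replaced by a $\mu$-distributed number of children, and every child is displaced from its parent by a $\theta$-distributed jump, all choices being independent. We call $\mu$ critical if it has mean one, and nondegenerate if $\mu(1)<1$. The process visits $a$ if some particle of some generation is located at $a$. Below, $f\preceq g$ means that $f\leq Cg$ for a constant $C$ determined by $\mu$ and $\theta$, and $f\asymp g$ means that $f\preceq g$ and $g\preceq f$.

Under suitable moment assumptions, Le Gall and Lin (Theorem 7 and Section 5.1 in \cite{LL}) showed that in the critical case, for large $|a|$,
\begin{equation*}
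P(\text{visiting }a)\asymp
\begin{cases}
|a|^{-2}& \text{if } d\leq 3,\\
|a|^{2-d}& \text{if } d\geq 5.
\end{cases}
\end{equation*}
For $d=4$ they noted that the second moment method gives a lower bound of order $1/(|a|^2\log|a|)$ when $\mu$ has finite variance. The matching upper bound is the following theorem of Zhu \cite{Z1}, of which we give a new proof.

\begin{theorem}\label{main}
Let $\mathcal S$ be a branching random walk in $\Z^4$ whose offspring distribution $\mu$ is critical and nondegenerate. Suppose that its jump distribution $\theta$ has mean zero and a finite fifth moment, and that no strict subgroup of $\Z^4$ contains the support of $\theta$. Then there is a constant $C=C(\mu,\theta)$ such that
\begin{equation}\label{main_ineq}
P(\mathcal S\text{ visits }a)\leq \frac{C}{|a|^2\log|a|}
\end{equation}
for all $a\in\Z^4$ with $|a|$ large enough.
\end{theorem}

\begin{remark}
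The proof in \cite{Z1} conditions on the ancestral path of the leftmost particle at $a$. It then needs the asymptotics of the Green function, and a multiscale large deviation bound for the sum of the Green function along a random walk. The exact asymptotics, obtained under stronger assumptions in \cite{Z2}, take Theorem \ref{main} as an input. The proof below involves no path decomposition and no Green function, and it quotes no estimate on random walks or branching processes.
\end{remark}

\begin{remark}
The method has several precedents. Hitting probabilities were studied through semilinear equations such as $\Delta u=u^2$ by Sawyer and Fleischman \cite{SF} for branching Brownian motion (see also \cite{BHJ}), and by Dawson, Iscoe and Perkins \cite{DIP} for super-Brownian motion. In those settings it is well known that the equation produces the logarithm in dimension four. On the lattice, the closest argument we know is that of Lalley and Zheng \cite{LZ}, who bound hitting probabilities at a fixed time in $\Z^2$ by comparison with a supersolution. The Taylor expansion in Lemma \ref{key_2}, with large jumps treated separately, is the usual way to check a Lyapunov function (see \cite{MPW}). What we add is the observation that these tools prove Theorem \ref{main} directly.
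\end{remark}

\section{Proof of the main theorem}

The idea is as follows. As a function of the starting point, the probability $u$ of visiting the origin satisfies a discrete form of $\Delta u\geq cu^2$. Far from the origin, a large multiple of $1/(|x|^2\log|x|)$ satisfies the opposite inequality. A maximum principle then shows that this multiple dominates $u$.

We first normalize the jumps. The covariance matrix $Q$ of $\theta$ is positive definite: otherwise, being centered, $\theta$ would be supported on the strict subgroup $\{z\in\Z^4:\lambda\cdot z=0\}$ for some $\lambda\in\R^4\setminus\{0\}$. The map $Q^{-1/2}$ changes norms by at most a constant factor, so applying it to all positions affects only the constant in \eqref{main_ineq}. We may therefore assume that the particles live on the lattice $\Lambda=Q^{-1/2}\Z^4\subset\R^4$, and that a jump $X=(X_1,\dots,X_4)$ satisfies
\begin{equation}\label{moments}
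EX=0,\qquad E(X_iX_j)=\delta_{ij},\qquad E|X|^5<\infty.
\end{equation}

For $x\in\Lambda$, let $u(x)$ be the probability that the branching random walk started from $x$ visits $0$. By translation invariance, $P(\mathcal S\text{ visits }a)=u(-a)$. Define $v:\R^4\to(0,1)$ by
\begin{equation*}
v(x)=\frac1{r^2\log r},\qquad\text{where } r=\max\{|x|,2\}.
\end{equation*}
For a bounded function $f$ on $\Lambda$, put
\begin{equation*}
Lf(x)=Ef(x+X)-f(x).
\end{equation*}
Finally, let $c=\sum_{k\geq2}\mu(k)$. Since $\mu$ has mean one and $\mu(1)<1$, we have $c>0$. We need two lemmas.

\begin{lemma}\label{key_1}
For every $x\in\Lambda\setminus\{0\}$, we have $Lu(x)\geq c\,u(x)^2$.
\end{lemma}

\begin{lemma}\label{key_2}
There is $R=R(\theta)>0$ such that $Lv(x)\leq 2v(x)^2$ for every $x\in\Lambda$ with $|x|>R$.
\end{lemma}

We deduce the theorem first and prove the lemmas afterwards.

\begin{proof}[Proof of Theorem \ref{main}]
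Choose $A\geq 2/c$ so large that $Av(x)\geq1$ whenever $|x|\leq R$. It is enough to show that the bounded function $h=u-Av$ is nowhere positive on $\Lambda$.

Suppose that $M=\sup_\Lambda h>0$. Since $u\leq 1$, any point $x$ with $h(x)>0$ has $|x|>R$. Both lemmas apply at such a point, and they give
\begin{align*}
M-h(x)\geq Lh(x)&\geq c\,u(x)^2-2Av(x)^2\\
&\geq c\big(u(x)^2-A^2v(x)^2\big)=c\,h(x)\big(u(x)+Av(x)\big)\geq c\,h(x)^2.
\end{align*}
Taking a sequence of points along which $h(x)\to M$, we get $0\geq cM^2$, a contradiction.
\end{proof}

\begin{proof}[Proof of Lemma \ref{key_1}]
Let $s=Eu(x+X)\in[0,1]$. Each child of the initial particle starts an independent branching random walk, which visits $0$ with probability $s$. As $x\neq0$, this gives
\begin{equation*}
u(x)=\sum_{k\geq1}\mu(k)\big(1-(1-s)^k\big).
\end{equation*}
The quantity $1-(1-s)^k=s\sum_{j=0}^{k-1}(1-s)^j$ equals $s$ if $k=1$. If $k\geq2$, it is at most $ks-s^2$, as we see by bounding each term with $j\neq1$ by one. Since $\mu$ has mean one, it follows that $u(x)\leq s-cs^2$. In particular $u(x)\leq s$, and so
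\begin{equation*}
Lu(x)=s-u(x)\geq cs^2\geq c\,u(x)^2.\qedhere
\end{equation*}
\end{proof}

\begin{proof}[Proof of Lemma \ref{key_2}]
For $k\geq1$, the partial derivatives of order $k$ of $|z|^{-2}$ and of $\log|z|$ are homogeneous of degrees $-2-k$ and $-k$ respectively. By the product and chain rules, each partial derivative $\partial^kv$ of order $k\leq3$ therefore satisfies
\begin{equation}\label{der}
|\partial^kv(z)|\preceq|z|^{-2-k}\qquad\text{for }|z|>2.
\end{equation}
Let $r=|x|>4$, and consider the Taylor polynomial
\begin{equation*}
T(y)=v(x)+\sum_i\partial_iv(x)\,y_i+\frac12\sum_{i,j}\partial_i\partial_jv(x)\,y_iy_j.
\end{equation*}
If $|y|\leq r/2$, the segment from $x$ to $x+y$ lies in $\{|z|\geq r/2\}$, so Taylor's formula and \eqref{der} give
\begin{equation}\label{small}
|v(x+y)-T(y)|\preceq \frac{|y|^3}{r^5}.
\end{equation}
If $|y|>r/2$, we bound each term separately, using $0<v<1$ and \eqref{der}:
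\begin{equation}\label{large}
|v(x+y)-T(y)|\preceq 1+\frac{|y|}{r}+\frac{|y|^2}{r^2}\preceq\frac{|y|^5}{r^5}.
\end{equation}
Now put $y=X$ and take expectations. By \eqref{moments}, we have $ET(X)=v(x)+\frac12\Delta v(x)$, where $\Delta$ is the Laplacian of $\R^4$. Hence
\begin{equation*}
\Big|Lv(x)-\frac12\Delta v(x)\Big|\preceq\frac{E|X|^3+E|X|^5}{r^5}\preceq \frac1{r^5}.
\end{equation*}
Since $v$ is radial,
\begin{align*}
\frac12\Delta v(x)&=\frac1{2r^3}\frac{d}{dr}\Big(r^3\frac{d}{dr}\frac1{r^2\log r}\Big)
=\frac1{2r^3}\frac{d}{dr}\Big(-\frac{2}{\log r}-\frac1{\log^2r}\Big)\\
&=\frac1{r^4\log^2r}+\frac1{r^4\log^3r}.
\end{align*}
The first term is $v(x)^2$, while the second term and $r^{-5}$ are both $o(v(x)^2)$. Thus $Lv(x)/v(x)^2\to1$ as $|x|\to\infty$, which proves the lemma.
\end{proof}

\begin{remark}
The same proof works if $\theta$ only has a finite moment of some order $p\in(4,5)$. Replace the last bound in \eqref{large} by $|y|^p/r^p$. The error $r^{-5}$ then becomes $r^{-p}$, which is still $o(v(x)^2)$.
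\end{remark}

\end{document}
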